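\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{construction}{Construction}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Gapc}{\mathrm{Gap}^{\mathrm{corr}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\test}{\textsc{price-test}}

\title{The Adaptivity Gap of Stochastic Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

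\maketitle

\begin{abstract}
A traveler has a time budget $B$ to spend on $n$ jobs located in a metric space.
Each job pays a reward and takes a random amount of time to process, and both travel and processing count against the budget.
This is \emph{stochastic orienteering}, and its \emph{adaptivity gap} is the largest factor by which reacting to the processing times can improve on the best fixed tour.
Since 2014, the gap has been known to lie between $\Omega(\sqrt{\log\log B})$ and $O(\log\log B)$.
We show that it equals $(1+o(1))\ln\ln B/\ln\ln\ln B$, so neither bound was tight.
The upper bound amortizes each job into a single capped random variable and compares the optimal policy to a posted price. It comes with a polynomial-time algorithm that has the same guarantee.
The lower bound holds on a line.
We also show that when rewards may be correlated with processing times, the gap is strictly larger, namely $\Theta(\log\log B)$.
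\end{abstract}

\section{Introduction} \label{sec:intro}

In many planning problems, time is spent both in reaching tasks and in performing them, and only the first kind of time is predictable.
The \emph{stochastic orienteering} problem of Gupta, Krishnaswamy, Nagarajan, and Ravi~\cite{GKNR15} is a basic model of this situation.
There are $n$ jobs in a metric space, each with a known reward and an independent random \emph{size}, or processing time.
A traveler leaves a root, walks to a job, processes it, learns its size, and chooses where to go next.
She earns the reward of each job that she finishes by time $B$.
For example, a technician may know the driving times between her customers, but not how long each repair will take.

An optimal policy is a decision tree that can be exponentially large.
A \emph{tour} lists the jobs to be visited in advance and ignores what happens on the way.
The \emph{adaptivity gap} is the worst-case ratio between the expected rewards of the best policy and the best tour.
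When all distances are zero, the problem is stochastic knapsack, and the gap is constant~\cite{DGV08}.
For general metrics, \cite{GKNR15} proved an upper bound of $O(\log\log B)$ and conjectured that the gap is constant.
Bansal and Nagarajan~\cite{BN15} refuted the conjecture with a lower bound of $\Omega(\sqrt{\log\log B})$.
They also extended the $O(\log\log B)$ upper bound to the \emph{correlated} problem, where a job's reward is random and may depend on its size.
To our knowledge, these have remained the best bounds for both problems.
We determine both gaps.

\subsection{Main Results}

Distances and sizes are integers, so there are about $\log_2 B$ relevant time scales.
All of our bounds are in terms of
\[ m := \min\{n, \log_2 B\}, \]
and $o(1)$ denotes a quantity that tends to zero as $m \to \infty$.

Our first main result improves the upper bound of \cite{GKNR15}, both as a bound on the gap and as an approximation ratio.

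\begin{theorem}[Efficient Non-Adaptive Approximation] \label{thm:main-1}
There is a polynomial-time algorithm for stochastic orienteering that outputs a tour whose expected reward is within a factor $(1+o(1))\frac{\ln m}{\ln\ln m}$ of that of the optimal adaptive policy.
\end{theorem}

Our second main result is that no tour can do better in the worst case, even in the leading constant.
Let $\Gap(n,B)$ be the adaptivity gap over instances with at most $n$ jobs and budget at most $B$.

\begin{theorem}[Tight Adaptivity Gap] \label{thm:main-2}
$\Gap(n,B) = (1+o(1))\frac{\ln m}{\ln\ln m}$.
In particular, as a function of the budget alone, the adaptivity gap of stochastic orienteering is
\[ (1+o(1))\,\frac{\ln\ln B}{\ln\ln\ln B} . \]
The lower bound holds on a line, with unit rewards and two-point size distributions.
\end{theorem}

\paragraph{Correlated Rewards.}
The earlier bounds did not distinguish deterministic from correlated rewards.
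The two problems turn out to have different answers.
Define $\Gapc(n,B)$ in the same way for the correlated problem.

\begin{theorem}[Correlated Rewards] \label{thm:main-3}
$\Gapc(n,B) = \Theta(\log m)$ as $m \to \infty$.
In particular, as a function of the budget alone, the adaptivity gap of correlated stochastic orienteering is $\Theta(\log\log B)$.
\end{theorem}

The new part of Theorem \ref{thm:main-3} is the lower bound.
Its construction also applies to \emph{correlated knapsack orienteering}, in which travel and processing have separate budgets.
With processing budget $P$, Alem\'an Espinosa and Swamy~\cite{AS24} showed that the gap of that problem is $\Omega(\sqrt{\log\log P})$ and $O(\log\log P)$.

\begin{corollary} \label{cor:main}
The adaptivity gap of correlated knapsack orienteering is $\Theta(\log\log P)$.
\end{corollary}

These results concern the power of tours.
We do not resolve whether an efficiently computable \emph{adaptive} policy can achieve a constant factor.

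\subsection{Techniques}

Our upper bound follows the approach of Bowers, Lindgren, and Waggoner~\cite{BLW25} to Combinatorial Markov Search.
They replace each alternative's search process by an amortized random reward, so that an adaptive policy becomes a rule for selecting among independent random variables.
They then compete with that rule using posted prices, to which each alternative responds on its own.
We adapt the two steps to orienteering and add a third.

\paragraph{Capped Values.}
In search problems, an index is used to fold inspection costs into the reward~\cite{Wei79,KWW16}.
We go in the other direction and fold the reward into the time consumed.
Given a price $\lambda$, the \emph{index} $\sigma_i$ of a job with reward $r_i$ and size $S_i$ solves $\lambda \E[\min\{S_i/\sigma_i,1\}] = r_i$.
Its \emph{capped value} is $\kappa_i = \lambda\min\{S_i/\sigma_i,1\}$.
No policy earns more in expectation than the capped values of the jobs it attempts (Section \ref{subsec:amortize}).

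\paragraph{Posted Prices.}
Suppose that travel leaves $c$ units of time for processing, and that this time is sold for $\lambda$ in total.
The jobs willing to pay for their expected share are those with $\sigma_i \leq c$.
As in a prophet inequality, a tour through many such jobs is good: it either sells all of the time or collects all of the rewards (Section \ref{subsec:price}).
So if there is no good tour, every route contains little reward from willing jobs.
The unwilling jobs that fit in the available time have total capped value at most $\lambda$.

\paragraph{A Threshold Chosen in Hindsight.}
If $c$ were fixed, these two steps would give a constant gap.
However, an adaptive policy decides how much to travel after seeing sizes, so it selects $c$ in hindsight.
Up to rounding, it has about $m$ choices.
Its advantage is therefore governed by the largest of $m$ sums of bounded variables, each with small mean.
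This is the quantity that arises when $m$ balls are thrown into $m$ bins, and it is the source of $\ln m/\ln\ln m$ (Section \ref{subsec:hindsight}).
The earlier analyses~\cite{GKNR15,BN15} control the \emph{lower} tail of a sum of truncated sizes, which costs a factor of $\ln m$.
Amortization lets us use the lighter \emph{upper} tail.

\paragraph{Lower Bounds.}
Our first construction (Section \ref{sec:lower}) modifies the binary tree of \cite{BN15}, in which a policy performs a binary search over time scales.
We remove the nodes that the policy is unlikely to reach and assign scales only to those that remain.
This greatly reduces the budget.
Our second construction (Section \ref{sec:correlated}) is different: the current time scale follows a heavy-tailed random walk, and correlated rewards act as deadlines.
Every path available to a tour is clustered at $\Omega(\log m)$ resolutions at once, and each resolution adds to the chance of missing a deadline.

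\section{Notation And Preliminaries} \label{sec:prelims}

\subsection{The Stochastic Orienteering Problem}

\begin{definition}[Stochastic Orienteering] \label{def:so}
An instance consists of a root $o$, jobs $[n] = \{1,\dots,n\}$, an integer-valued metric $d$ on $\{o\} \cup [n]$, and an integer budget $B \geq 2$.
Several jobs may share a location.
Job $i$ has a reward $r_i \geq 0$ and a random size $S_i$ with finite support in the nonnegative integers.
The sizes are independent, and their distributions are given explicitly.

A \emph{policy} begins at $o$ at time $0$.
At each step it either halts or \emph{attempts} a new job $i$: it travels to $i$, processes it for time $S_i$ without interruption, and observes $S_i$.
If processing ends by time $B$, the job is \emph{completed} and its reward is earned.
Otherwise the job \emph{fails} and the run ends.

In \emph{correlated} stochastic orienteering, $(r_i,S_i)$ is a random pair, independent across jobs.
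\end{definition}

\begin{definition}[Tour, adaptivity gap]
A \emph{tour} is a sequence of distinct jobs $i_1,\dots,i_k$, viewed as the policy that attempts them in this order.
Its \emph{length} is $d(o,i_1) + d(i_1,i_2) + \dots + d(i_{k-1},i_k)$.
The \emph{value} of a policy is its expected total reward.
We write $\OPT$ for the largest value of a policy and $\NA$ for the largest value of a tour.
The \emph{adaptivity gap} of a class of instances is the supremum of $\OPT/\NA$ over its instances with $\OPT > 0$.
\end{definition}

By backward induction, some deterministic policy is optimal.
Randomizing over tours does not increase $\NA$.
For a set $A$ of jobs we write $r(A) = \sum_{i \in A} r_i$, and similarly for other quantities.
Let $w_i$ be the value of the tour consisting of job $i$ alone.

\begin{observation} \label{obs:shortcut}
The following hold, with or without correlation.
\begin{enumerate}
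\item Deleting jobs from a tour does not increase the distance traveled to reach any remaining job.
\item After any history, the expected reward from attempting job $i$ is at most $w_i$. Hence $\OPT \leq \sum_i w_i$.
\item After any history, the expected future reward of a policy is at most $\OPT$.
\end{enumerate}
\end{observation}
\begin{proof}
Part 1 is the triangle inequality.
It shows that no policy reaches $i$ before time $d(o,i)$, which gives part 2.
For part 3, run the continuation of the policy from the root at time $0$, making decisions as if the history had occurred.
Every job is reached at least as early.
\end{proof}

\subsection{Loads and Deterministic Orienteering}

Following \cite{DGV08}, we measure jobs by truncated means.
For $c > 0$, the \emph{load} of job $i$ at scale $c$ is
\[ \mu_i(c) := \E[\min\{S_i/c,1\}] . \]
This function of $c$ is continuous and nonincreasing, and it tends to $0$ as $c \to \infty$.

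Our algorithm uses one subroutine.
In \emph{deterministic orienteering}, we are given a rooted metric, nonnegative rewards, and a length bound, and we seek a tour within the bound that has the largest total reward.
For each fixed $\delta > 0$, there is a polynomial-time $(2+\delta)$-approximation algorithm~\cite{CKP12}, where general rewards are handled by the usual rounding.
We only need a $3$-approximation.
For the bound on the adaptivity gap, exhaustive search would serve as well.

\section{Reducing Stochastic Orienteering to Posted Prices} \label{sec:upper}

This section proves Theorem \ref{thm:main-1}.
Rewards are deterministic throughout.
The first three subsections treat a \emph{class} $C \subseteq [n]$ of jobs with rewards in $(0,R]$, together with a price $\lambda > R$.
The last subsection applies them to two classes.

\subsection{Step 1: Jobs to Capped Values} \label{subsec:amortize}

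\begin{definition}[Index, capped value] \label{def:index}
The \emph{index} of a job $i \in C$ is
\[ \sigma_i := \inf\{c > 0 : \lambda\mu_i(c) \leq r_i\} . \]
Its \emph{capped value} is $\kappa_i := \lambda\min\{S_i/\sigma_i,1\}$ if $\sigma_i > 0$, and $\kappa_i := r_i$ if $\sigma_i = 0$.
For $c > 0$, the set of jobs that are \emph{willing at scale $c$} is
\[ Q(c) := \{i \in C : \lambda\mu_i(c) \leq r_i\} = \{i \in C : \sigma_i \leq c\} . \]
\end{definition}

The index is finite because $r_i > 0$.
It depends only on the job and the price, and not on the metric or on any policy.

\begin{lemma}[Amortization] \label{lem:amortize}
For each $i \in C$, we have $0 \leq \kappa_i \leq \lambda$ and $\E[\kappa_i] = r_i$.
If $i \in C \setminus Q(c)$, then $\kappa_i \leq \lambda S_i/c$.
If $A$ is the random set of jobs attempted by a policy, then the policy's expected reward from $C$ is at most $\E[\kappa(A \cap C)]$.
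\end{lemma}
\begin{proof}
The range of $\kappa_i$ follows from the definition and $r_i \leq R < \lambda$.
If $\sigma_i > 0$, continuity of $\mu_i$ gives $\E[\kappa_i] = \lambda\mu_i(\sigma_i) = r_i$.
If $i \notin Q(c)$, then $\sigma_i > c$, so $\kappa_i \leq \lambda S_i/\sigma_i \leq \lambda S_i/c$.
Finally, the event $i \in A$ is determined by the sizes of the other jobs, so it is independent of $\kappa_i$.
Therefore $\E[\kappa(A \cap C)] = \E[r(A \cap C)]$, and only attempted jobs earn rewards.
\end{proof}

\subsection{Step 2: Posted Prices to Tours} \label{subsec:price}

The next lemma has the form of the classical threshold argument for prophet inequalities~\cite{SC84,KW12}.

\begin{lemma}[Posted price] \label{lem:price}
Let $0 < T < \lambda - R$, and define the \emph{quota}
\[ W := \frac{T(\lambda-R)}{\lambda-R-T} . \]
Let $c$ be a positive integer.
Suppose a tour has length at most $B+1-c$, consists of jobs from $Q(c)$, and has total reward at least $W$.
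Then its value is at least $T$.
\end{lemma}
\begin{proof}
Say the tour \emph{sells out} if the sizes of its jobs sum to at least $c$, and let $\beta$ be the probability of this event.
Let $A$ be the shortest prefix whose sizes sum to at least $c$, or the whole tour if it does not sell out.
Sizes are integers, so any prefix with total size less than $c$ is finished by time $(B+1-c)+(c-1) = B$.

With probability $1-\beta$ the tour does not sell out, and then every job is completed.
So the value is at least $(1-\beta)W$.

For a second bound, the event $i \in A$ depends only on earlier jobs.
Since each job is willing,
\[ \E[r(A)] \geq \lambda\sum_i \Pr[i \in A]\,\mu_i(c) = \lambda \E\Big[\sum_{i \in A}\min\{S_i/c,1\}\Big] \geq \lambda\beta , \]
because the inner sum is at least $1$ when the tour sells out.
All jobs of $A$ are completed, except possibly the last one when the tour sells out.
So the value is at least $(\lambda-R)\beta$.

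If $\beta \geq T/(\lambda-R)$, the second bound is at least $T$.
Otherwise the first bound is at least $T$.
\end{proof}

\subsection{Step 3: Choosing the Threshold in Hindsight} \label{subsec:hindsight}

For a fixed set $Q \subseteq C$, the sums $\kappa(A \cap Q)$ and $r(A \cap Q)$ have the same expectation.
We now bound what can be gained by choosing $Q$ after the run.

\begin{lemma}[Hindsight] \label{lem:hindsight}
Let $A$ be the set of jobs attempted by a policy, and let $\Q$ be a fixed family of subsets of $C$.
Let $Q^* \in \Q$ depend arbitrarily on the run, and suppose that $r(A \cap Q^*) \leq a\lambda$ always.
Then for every $\theta > 0$,
\[ \E[\kappa(A \cap Q^*)] \leq \lambda \cdot \frac{\ln|\Q| + ae^{\theta}}{\theta} . \]
\end{lemma}
\begin{proof}
For $z \in [0,1]$, convexity gives $e^{\theta z} \leq 1 + (e^\theta-1)z$.
By Lemma \ref{lem:amortize}, it follows that $\E[e^{\theta\kappa_i/\lambda}] \leq \exp(e^\theta r_i/\lambda)$ for each $i \in C$.
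For a fixed $Q \in \Q$, define
\[ M_Q := \prod_{i \in A \cap Q} \exp\Big(\frac{\theta\kappa_i - e^\theta r_i}{\lambda}\Big) . \]
Reveal the factors in the order in which the jobs are attempted.
Given the history, each new factor has expectation at most $1$.
Hence $\E[M_Q] \leq 1$.
By Jensen's inequality,
\[ \frac{\theta}{\lambda}\E[\kappa(A \cap Q^*)] - ae^\theta \;\leq\; \E[\ln M_{Q^*}] \;\leq\; \ln \E\Big[\sum_{Q \in \Q} M_Q\Big] \;\leq\; \ln|\Q| . \qedhere \]
\end{proof}

\subsection{An Efficient Algorithm} \label{subsec:algorithm}

Given a target $T > 0$ and a parameter $\epsilon \in (0,1]$, we call a job \emph{small} if $0 < r_i \leq \epsilon T$, \emph{medium} if $\epsilon T < r_i \leq 2T$, and \emph{large} if $r_i > 2T$.
We post separate prices for the small and medium classes.
The quotas below are those of Lemma \ref{lem:price}.
\begin{center}
\begin{tabular}{l|ccc}
class & reward bound $R$ & price $\lambda$ & quota $W$ \\ \hline
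small & $\epsilon T$ & $(1+2\epsilon)T$ & $(1+\epsilon)T/\epsilon$ \\
medium & $2T$ & $4T$ & $2T$
\end{tabular}
\end{center}

\begin{algorithm}[\test$(T)$] \label{alg:test} \phantom{.}
\begin{enumerate}
\item If $w_i \geq T$ for some $i$, return the tour consisting of job $i$.
\item For each of the two classes and each $c \in \{1,2,4,8,\dots\}$ with $c \leq B+1$:
\begin{itemize}
\item Run the $3$-approximation for deterministic orienteering on the jobs of $Q(c)$, with rewards $r_i$ and length bound $B+1-c$.
\item If the resulting tour has total reward at least the quota of the class, return it.
\end{itemize}
\item Otherwise, reject $T$.
\end{enumerate}
\end{algorithm}

By Lemma \ref{lem:price}, every tour returned by \test$(T)$ has value at least $T$.
A rejection certifies an upper bound on the adaptive optimum.

\begin{proposition} \label{prop:reject}
If \test$(T)$ rejects, then for every $\theta > 0$,
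\[ \frac{\OPT}{T} \leq (1+2\epsilon)\,\frac{\ln(m+2) + 3e^\theta/\epsilon}{\theta} + \frac{24}{\epsilon} + 23 . \]
\end{proposition}
\begin{proof}
Run an optimal policy.
Let $A$ be the set of attempted jobs and $F \subseteq A$ the set of completed jobs, so that $|A \setminus F| \leq 1$.

\emph{(Large jobs.)}
Suppose that after some history the policy attempts a large job $i$, and let $p$ be the conditional probability of completing it.
By Observation \ref{obs:shortcut} and step 1, $pr_i \leq w_i < T$.
Thus $p < \frac12$ and $pr_i \leq 2T(1-p)$.
Summing over attempts, the expected reward from large jobs is at most $2T$ times the expected number of failed jobs, which is at most $2T$.

\emph{(The scale of the run.)}
Let $\Delta$ be the distance traveled up to the last completed job, with $\Delta = 0$ if $F$ is empty.
Then $\Delta + S(F) \leq B$.
Let $c^*$ be the largest power of two that is at most $B+1-\Delta$.
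This is a random variable, its value is one of the scales tried in step 2, and $S(F) < 2c^*$.

Let $C$ be either of the two priced classes, with its price $\lambda$ and quota $W$, and put $Q^* := Q(c^*)$.
The jobs of $F \cap Q^*$, in the order of the run, form a tour of length at most $\Delta \leq B+1-c^*$.
Step 2 did not reach the quota at scale $c^*$, so on every run
\begin{equation} \label{eq:willing}
r(F \cap Q^*) < 3W .
\end{equation}
By Lemma \ref{lem:amortize}, on every run we also have
\begin{equation} \label{eq:unwilling}
\kappa\big((F \cap C) \setminus Q^*\big) \leq \lambda S(F)/c^* < 2\lambda
\qquad\text{and}\qquad
\kappa\big((A \setminus F) \cap C\big) \leq \lambda .
\end{equation}

\emph{(Medium jobs.)}
Each medium job has reward more than $\epsilon T$, so \eqref{eq:willing} gives $|F \cap Q^*| < 6/\epsilon$.
Each has capped value at most $\lambda = 4T$.
With \eqref{eq:unwilling}, this gives $\kappa(A \cap C) \leq 24T/\epsilon + 12T$.
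By Lemma \ref{lem:amortize}, the same bound holds for the expected reward from medium jobs.

\emph{(Small jobs.)}
Let $\Q$ be the family of distinct sets $Q(c)$ tried in step 2 for the small class.
These sets are nested, so there are at most $n+1$ of them.
There are also at most $\log_2 B + 2$ scales.
Hence $|\Q| \leq m+2$.
Adding the one possible failed job to \eqref{eq:willing},
\[ r(A \cap Q^*) \leq \frac{3(1+\epsilon)T}{\epsilon} + \epsilon T \leq \frac{3(1+2\epsilon)T}{\epsilon} = \frac{3\lambda}{\epsilon} . \]
Lemma \ref{lem:hindsight} with $a = 3/\epsilon$, together with \eqref{eq:unwilling}, now gives
\[ \E[\kappa(A \cap C)] \leq \lambda\,\frac{\ln(m+2) + 3e^\theta/\epsilon}{\theta} + 3\lambda . \]
By Lemma \ref{lem:amortize}, this bounds the expected reward from small jobs.
Here $\lambda = (1+2\epsilon)T$, so $3\lambda \leq 9T$.
Adding the three classes proves the proposition.
\end{proof}

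\begin{proof}[Proof of Theorem \ref{thm:main-1}]
Let $w := \max_i w_i$, so that $w \leq \OPT \leq nw$.
We may assume $w > 0$.
Put $\ell := \ln(m+2)$ and $\epsilon := 1/\lceil \ln\ell \rceil$.
Run \test$(T)$ for $T = w, (1+\epsilon)w, (1+\epsilon)^2w, \dots$ until it first rejects, and output the last tour returned.
The first target is accepted, and every target above $nw$ is rejected.
So there are $O(1+\epsilon^{-1}\log n)$ tests.
Each makes $O(\log B)$ calls to the orienteering algorithm, and membership in $Q(c)$ is checked directly from $\lambda\mu_i(c) \leq r_i$.
The running time is therefore polynomial.

Let $T$ be the rejected target.
The output has value at least $T/(1+\epsilon)$.
For large $m$ we have $\epsilon^2\ell > 1$, and Proposition \ref{prop:reject} with $e^\theta = \epsilon^2\ell$ bounds the approximation ratio by
\[ (1+\epsilon)\left[\frac{(1+2\epsilon)(1+3\epsilon)\,\ell}{\ln\ell - 2\ln(1/\epsilon)} + \frac{24}{\epsilon} + 23\right] = (1+o(1))\frac{\ell}{\ln\ell} = (1+o(1))\frac{\ln m}{\ln\ln m} . \]
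For bounded $m$, taking $\theta = 1$ shows that the ratio is bounded.
\end{proof}

\section{A Matching Lower Bound} \label{sec:lower}

This section proves Theorem \ref{thm:main-2}.
As in \cite{BN15}, jobs are nodes of a binary tree, and each usually has size zero.
Moving along the line amounts to a bet that the earlier jobs had size zero.
An adaptive policy places the bet only when it knows the outcome.

\begin{construction} \label{con:line}
Fix integers $k,q \geq 2$.
The jobs are the binary strings that have length less than $kq$ and contain fewer than $k$ ones.
They form a tree under the prefix order, and their number is
\[ \nu = \sum_{j=1}^{k}\binom{kq}{j} \leq (eq)^k . \]
Give the jobs \emph{ranks} $\rho(u) \in \{1,\dots,\nu\}$ in in-order: the jobs beginning with $u0$ come before $u$, and the jobs beginning with $u1$ come after $u$.
The subtree of $u$, which includes $u$, then occupies an interval of ranks.
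Let $h(u)$ be one more than the largest rank in this subtree.

Job $u$ has reward $1$.
Its size is $2^{\rho(u)}$ with probability $1/q$, and $0$ otherwise.
It lies on the real line at position $2^{\nu+1} - 2^{h(u)}$.
The root is at $0$, and the budget is $2^{\nu+1}-1$.\footnote{Shared locations can be avoided. Multiply all positions, sizes, and the budget by $\nu^2+1$, shift each job $u$ to the right by $\rho(u)$, and add $\nu^2$ to the budget. Both lemmas below are unaffected, and the logarithm of the budget becomes $\nu + O(\log\nu)$.}
\end{construction}

Walking from the root directly to $u$ leaves exactly $2^{h(u)}-1$ units of time for processing.

\begin{lemma} \label{lem:line-opt}
In Construction \ref{con:line}, $\OPT \geq q(k-\sqrt{k})$.
\end{lemma}
\begin{proof}
Start with the empty string.
After job $u$, go to $u0$ if the size was zero and to $u1$ otherwise.
Halt when the new string is not a job.

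The function $h$ does not increase from parent to child, so the policy never moves left.
When it attempts $u$, the earlier jobs with nonzero size are the strings $v$ such that $v1$ is a prefix of $u$.
These have distinct ranks below $\rho(u)$.
So the total size, including that of $u$, is less than $2^{\rho(u)+1} \leq 2^{h(u)}$.
Thus every attempted job is completed.

The policy stops after $kq$ jobs or after $k$ nonzero sizes, whichever comes first.
The number of nonzero sizes it sees is therefore distributed as $\min\{k,X\}$, where $X$ is binomial with parameters $kq$ and $1/q$.
Since $X$ has mean $k$ and variance at most $k$, we have $\E[\min\{k,X\}] \geq k-\sqrt{k}$.
Each attempt has nonzero size with conditional probability $1/q$, so the expected number of attempts is $q\E[\min\{k,X\}]$.
\end{proof}

\begin{lemma} \label{lem:line-na}
In Construction \ref{con:line}, $\NA \leq k+q$.
\end{lemma}
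\begin{proof}
We first claim that for each $g \in \{2,\dots,\nu+1\}$, at most $k$ jobs $u$ satisfy $\rho(u) < g \leq h(u)$.
Let $v$ be the job of rank $g-1$.
The condition says that $v$ lies in the subtree of $u$ and has rank at least $\rho(u)$.
So either $u = v$, or $u1$ is a prefix of $v$.
As $v$ has at most $k-1$ ones, the claim follows.

Now fix a tour $u_1,u_2,\dots$ and a step $t$, and let $g := \min_{s \leq t} h(u_s)$.
By step $t$, the tour has visited position $2^{\nu+1}-2^g$.
So $u_t$ is completed only if the sizes of $u_1,\dots,u_t$ sum to less than $2^g$.
By the claim, at least $t-k$ of these jobs have rank at least $g$, and all of those must have size zero.
Summing over $t$, the value of the tour is at most
\[ k + \sum_{t > k}(1-1/q)^{t-k} \leq k+q . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
The upper bound follows from Theorem \ref{thm:main-1}.
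For the lower bound, set $q := k\lceil\ln k\rceil$, and take the largest $k$ such that $(eq)^k \leq m-1$.
Construction \ref{con:line} then has at most $n$ jobs and budget less than $2^m \leq B$.
Since $k\ln(eq) = (1+o(1))k\ln k$, we have $k = (1+o(1))\ln m/\ln\ln m$.
By Lemmas \ref{lem:line-opt} and \ref{lem:line-na},
\[ \frac{\OPT}{\NA} \geq \frac{q(k-\sqrt{k})}{k+q} = (1-o(1))\,k . \qedhere \]
\end{proof}

\section{Correlated Rewards} \label{sec:correlated}

This section proves Theorem \ref{thm:main-3} and Corollary \ref{cor:main}.
The analysis of Section \ref{sec:upper} assigns one scale $c^*$ to an entire run.
With correlation, each job can have its own deadline, so one run can depend on many scales.
We show that this raises the gap to the order of the following upper bound.

\begin{proposition}[following \cite{BN15}] \label{prop:corr-upper}
In correlated stochastic orienteering, $\OPT \leq \big(40 + 32\ln(2m+4)\big)\NA$.
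\end{proposition}

The dependence on $B$ in Proposition \ref{prop:corr-upper} is due to \cite{BN15}.
Appendix \ref{app:upper} gives a short proof by the same method that also covers the dependence on $n$.

\subsection{A Heavy-Tailed Walk over Scales}

\begin{construction} \label{con:walk}
Fix an integer $H \geq 2$, and put $L := 2^H$ and $D := 2^{L^3+1}$.
Let $J \in \{0,\dots,H\}$ be a random \emph{level} with $\Pr[J \geq h] = 2^{-h}$ for $0 \leq h \leq H$.
Then $\E[2^J] = H/2+1 \leq H$.

A \emph{forward step} of level $j \in \{0,\dots,H\}$ maps a triple $(t,x,y)$ to $(t+1,\,x+4^j,\,y+2^j)$.
The jobs are the triples with $t < L$ and $y \leq 2LH$ that are reachable from $(0,0,0)$ by forward steps.
Two jobs related by a forward step are joined by an undirected edge of length $D$, and distances are shortest-path distances.
The root is located at $(0,0,0)$, and the budget is $B := (L+1)D$.

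Job $u = (t,x,y)$ has \emph{deadline} $\delta(u) := tD + 2^{x+1}-1$.
With probability $\frac{1}{2L}$ it is a \emph{jackpot}, with size $B-\delta(u)$ and reward $2L$.
Otherwise it has reward $0$ and size $2^{x+4^J}$, for an independent copy of $J$.
\end{construction}

Every job has $x + 4^H \leq L^3$.
Hence $2^{x+1} \leq D$ and $\delta(u) < (t+1)D$, and every jackpot has size greater than $D$.
There are at most $L \cdot L^3 \cdot (2LH+1) \leq 2L^6$ jobs, and $\log_2 B \leq 2L^6$.

A jackpot is completed exactly when the job is reached by its deadline.
View each move of a policy as following a shortest path in the graph.
A walk to $(t,x,y)$ has length $tD$ if all its steps are forward, and at least $(t+2)D$ otherwise.
This gives two properties.
\begin{enumerate}
\item[(P1)] Suppose the walk to job $(t,x,y)$ has used only forward steps. Then the job yields expected reward $1$ if the earlier sizes sum to less than $2^{x+1}$, and $0$ otherwise.
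\item[(P2)] Once the walk has used an edge backward, no further reward is earned.
\end{enumerate}

\begin{lemma} \label{lem:walk-opt}
In Construction \ref{con:walk}, $\OPT \geq L/4$.
\end{lemma}
\begin{proof}
Start with job $(0,0,0)$.
After observing size $2^{x+4^j}$ at $(t,x,y)$, take the forward step of level $j$.
Halt after a jackpot, or when the new triple is not a job.
On reaching $(t,x,y)$, the earlier sizes are distinct powers of two, none larger than $2^x$.
So they sum to less than $2^{x+1}$, no earlier job has failed, and by (P1) the attempt has expected reward $1$.

With probability at least $\frac12$, there is no jackpot in $L-1$ attempts.
Independently, by Markov's inequality, $L-1$ copies of $2^J$ sum to at most $2LH$ with probability at least $\frac12$.
When both events occur, the policy makes $L$ attempts.
\end{proof}

\begin{lemma} \label{lem:walk-na}
In Construction \ref{con:walk}, $\NA \leq 36L/H$.
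\end{lemma}
\begin{proof}
By (P2), it suffices to consider a tour that follows a forward path $(t,x_t,y_t)$, $t = 0,\dots,\tau$, and attempts the jobs with $t$ in some set $A$.
Let $j_1,\dots,j_\tau$ be the levels of the steps, so that $\sum_a 2^{j_a} = y_\tau \leq 2LH$.

\emph{(The path has few clusters.)}
For each $h \in \{1,\dots,H\}$, partition $\{0,\dots,\tau\}$ into \emph{$h$-clusters} according to the value of
\[ \Big\lfloor \sum_{a \leq t}\min\{4^{j_a-h},1\} \Big\rfloor . \]
If $s < t$ lie in the same $h$-cluster, then the terms with $s < a \leq t$ sum to less than $1$.
None of them is truncated, so $x_t - x_s < 4^h$.
The number $b_h$ of $h$-clusters is at most $1 + \sum_a \min\{4^{j_a-h},1\}$.
For every level $j$,
\[ \sum_{h=1}^H 2^h\min\{4^{j-h},1\} \leq \sum_{h=1}^{j} 2^h + \sum_{h > j} 4^j2^{-h} \leq 3 \cdot 2^j . \]
Therefore $\sum_h 2^hb_h \leq 2L + 6LH \leq 7LH$.
By the Cauchy--Schwarz inequality,
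\begin{equation} \label{eq:clusters}
\sum_{h=1}^H \frac{1}{2^hb_h} \geq \frac{H^2}{7LH} = \frac{H}{7L} .
\end{equation}

\emph{(Jobs in a cluster delay each other.)}
Let $s < t$ be in $A$.
Job $s$ alone makes job $t$ miss its deadline if it is a jackpot or if its level satisfies $4^J > x_t-x_s$, because its size is then at least $2^{x_t+1}$.
If $s$ and $t$ share an $h$-cluster, this has probability at least $2^{-h}$.
Taking the smallest such $h$, the probability is at least half the sum of $2^{-h}$ over all $h$ for which they share a cluster.
Define
\[ \Phi(t) := \frac12\sum_{h=1}^H 2^{-h}\,\big|\{s \in A : s < t,\ s \text{ and } t \text{ share an $h$-cluster}\}\big| . \]
By independence and (P1), the expected reward from job $t$ is at most $e^{-\Phi(t)}$.

\emph{(Few jobs have small $\Phi$.)}
Let $A' \subseteq A$ have $z$ elements.
By convexity, at least $\frac12(z^2/b_h - z)$ pairs from $A'$ share an $h$-cluster.
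Using \eqref{eq:clusters} and $\sum_h 2^{-h} \leq 1$,
\[ \sum_{t \in A'}\Phi(t) \geq \frac14\sum_{h=1}^H 2^{-h}\Big(\frac{z^2}{b_h} - z\Big) \geq z\Big(\frac{zH}{28L} - \frac14\Big) . \]
Apply this to the $z$ elements of $A$ with the smallest values of $\Phi$.
It shows that the $z$-th smallest value is at least $\frac{zH}{28L} - \frac14$.
So the value of the tour is at most
\[ e^{1/4}\sum_{z \geq 1} e^{-zH/(28L)} \leq e^{1/4} \cdot \frac{28L}{H} \leq \frac{36L}{H} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
The upper bound is Proposition \ref{prop:corr-upper}.
For the lower bound, let $m$ be large and take the largest $H$ with $2 \cdot 2^{6H} \leq m$.
Construction \ref{con:walk} then respects the given bounds on the number of jobs and on the budget.
By Lemmas \ref{lem:walk-opt} and \ref{lem:walk-na}, it has $\OPT/\NA \geq H/144 = \Omega(\log m)$.
\end{proof}

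\subsection{Application to Separate Budgets}

In correlated knapsack orienteering~\cite{AS24}, the total distance traveled may not exceed a travel budget.
A job earns its reward if the sizes so far, including its own, sum to at most a separate processing budget $P$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
It is shown in \cite{AS24} that some tour is within a factor $O(\log\log P)$ of the optimal policy.
For the lower bound, modify Construction \ref{con:walk} as follows.
Give the edges between layers $t-1$ and $t$ length $2^{L-1-t}$, and let the travel budget be $2^{L-1}-1$.
A forward walk to layer $t$ leaves $2^{L-1-t}-1$ units of travel.
This allows all the remaining forward steps but no backward step, so (P2) holds.
Let $P := 2D$, and give the jackpot at $(t,x,y)$ size $P-(2^{x+1}-1) > D$.
Then (P1) holds as well.
The proofs of Lemmas \ref{lem:walk-opt} and \ref{lem:walk-na} apply unchanged.
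The gap is at least $H/144$, while $\log_2 P = 2^{3H}+2$.
\end{proof}

\section{Related work} \label{sec:related}

Our problem comes from the literature on adaptivity gaps, and our method comes from the literature on costly search.

\subsection{Stochastic orienteering}

Blum et al.~\cite{BCK07} gave the first constant-factor approximation for deterministic rooted orienteering, later improved in \cite{CKP12}.
The papers closest to ours are \cite{GKNR15} and \cite{BN15}.
Besides the $O(\log\log B)$ bound, \cite{GKNR15} gives a constant-factor approximation to the best tour.
Our algorithm shares with theirs the idea of guessing the time left for processing and solving a deterministic problem on truncated sizes.
Both papers also combine martingale inequalities with a union bound over the $O(\log B)$ scales.
Our improvement comes from applying such a bound to capped values, and only to those of willing jobs.

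The binary tree of two-point jobs in Construction \ref{con:line}, and the idea of placing it on a line, are from \cite{BN15}.
To obtain a gap of order $k$, they use a complete tree of depth about $k^2$, with rewards that decay along it, and $2^{\Theta(k^2)}$ scales.
Our pruned tree has unit rewards and uses $k^{(1+o(1))k}$ scales.

For correlated rewards, \cite{BN15} and \cite{AS24} also give quasi-polynomial-time approximation algorithms.
We do not improve those algorithms.

\subsection{Other adaptivity gaps}

Dean, Goemans, and Vondr\'ak~\cite{DGV08} introduced adaptivity gaps and proved a bound of $4$ for stochastic knapsack; see \cite{BT26} for recent developments.
The relation between loads and realized truncated sizes in Lemma \ref{lem:price} goes back to their work.
The knapsack gap remains constant with correlated rewards~\cite{GKMR11}, so the separation between Theorems \ref{thm:main-2} and \ref{thm:main-3} requires travel.
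For stochastic probing, taking a random path of the optimal decision tree gives constant gaps for submodular objectives~\cite{GNS17,BSZ19}, while general downward-closed selection constraints force a polylogarithmic gap~\cite{RS26}.

\subsection{Pandora's box and prophet inequalities}

Weitzman~\cite{Wei79} introduced the reservation index for Pandora's box.
Kleinberg, Waggoner, and Weyl~\cite{KWW16} recast it as an amortization into capped values, and Singla~\cite{Sin18} extended this view to combinatorial selection.
Threshold arguments for prophet inequalities appear in \cite{SC84,KW12}.
Bowers, Lindgren, and Waggoner~\cite{BLW25} combine the two tools to approximate fully adaptive search over general Markov processes, and \cite{CCD25} develops their reduction further.
Those two papers use an ex-ante relaxation of a fixed feasibility constraint, and neither considers routing.
In our problem the time available for processing is itself chosen by the policy.
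Lemma \ref{lem:hindsight} accounts for that choice, and Theorem \ref{thm:main-2} shows that the resulting loss is necessary.

\appendix

\section{Proofs for Section \ref{sec:correlated}} \label{app:upper}

We prove Proposition \ref{prop:corr-upper}.
The first step is to reduce the number of scales to $m+2$.

\begin{lemma} \label{lem:grid}
There is a set $\Gamma$ of at most $m+2$ positive integers with the following property.
For each $c \in \{1,\dots,B+1\}$, some $c^+ \in \Gamma$ satisfies $c^+ \geq c$ and, for every set $A$ of jobs,
\[ \sum_{i \in A}\mu_i(c) \leq 1 + 2\sum_{i \in A}\mu_i(c^+) . \]
\end{lemma}
\begin{proof}
If $m = \log_2 B$, round $c$ up to a power of two.
This uses at most $\log_2 B+2$ values, and $\mu_i(c) \leq 2\mu_i(c^+)$ for each $i$.

If $m = n$, group the scales $c$ by the value of $\lfloor\sum_{i=1}^n\mu_i(c)\rfloor$, and let $c^+$ be the largest scale in the group of $c$.
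There are at most $n+1$ groups.
The differences $\mu_i(c)-\mu_i(c^+)$ are nonnegative, and their sum over all jobs is less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr-upper}]
Run an optimal policy, and let $i_1,i_2,\dots$ be the jobs it attempts.
Let $v_t$ be the expected reward of attempt $t$ given the history before it, and let $c_t := 1+\sum_{s<t}S_{i_s}$.
The earlier jobs were completed, so $c_t \leq B+1$.
Put $\Lambda := 5+4\ln(2m+4)$, and call attempt $t$ \emph{bad} if $\sum_{s<t}\mu_{i_s}(c_t) > \Lambda$.

\emph{(Bad attempts are unlikely.)}
For $z \in [0,1]$ we have $e^{-z} \leq 1-z/2$.
So for each $\gamma \in \Gamma$, the process
\[ Z_t^\gamma := \exp\Big(\sum_{s \leq t}\big(\tfrac12\mu_{i_s}(\gamma) - \min\{S_{i_s}/\gamma,1\}\big)\Big) \]
is a nonnegative supermartingale starting at $1$.
Suppose attempt $t$ is bad, and take $\gamma = c_t^+$.
By Lemma \ref{lem:grid}, $\sum_{s<t}\mu_{i_s}(\gamma) > (\Lambda-1)/2$, while $\sum_{s<t}S_{i_s}/\gamma < 1$.
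Hence $Z_{t-1}^\gamma > \exp\big((\Lambda-1)/4-1\big) = 2m+4$.
By the maximal inequality for nonnegative supermartingales and a union bound over $\Gamma$, a bad attempt occurs with probability at most $\frac12$.

\emph{(Choosing a history.)}
Whether an attempt is bad is known before it is made.
By Observation \ref{obs:shortcut}, the expected reward from the first bad attempt onward is therefore at most $\OPT/2$.
So the sum of $v_t$ over the attempts before the first bad one has expectation at least $\OPT/2$.
Fix a history with attempts $i_1,\dots,i_k$, none of them bad, for which $\sum_{t \leq k}v_t \geq \OPT/2$.
The numbers $v_t$ and $c_t$ are now constants.

\emph{(Choosing a tour.)}
Keep each of $i_1,\dots,i_k$ independently with probability $\frac{1}{2\Lambda}$, and run the resulting tour on fresh sizes.
Condition on keeping $i_t$.
The sum of $\min\{S_{i_s}/c_t,1\}$ over the earlier kept jobs has expectation at most $\frac12$.
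By Markov's inequality, with probability at least $\frac12$ their sizes sum to at most $c_t-1$.
In that case, by Observation \ref{obs:shortcut}, the tour reaches $i_t$ no later than the fixed history did, and it earns at least $v_t$ there in expectation.
Thus
\[ \NA \geq \sum_{t \leq k}\frac{v_t}{4\Lambda} \geq \frac{\OPT}{8\Lambda} . \qedhere \]
\end{proof}

\end{document}
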